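# Optimal INAR(∞) approximation of Hawkes processes in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirchner proved that Poisson INAR(∞) sequences on a grid of mesh $\Delta$ converge weakly to a Hawkes process. Later coupling estimates give an error of order $\Delta T$ on a window of length $T$ for smooth kernels. We construct an INAR(∞) sequence whose total variation distance from the Hawkes bin counts is at most $CT\omega(\Delta)^2$ for every subcritical kernel, where $\omega$ is the $L^1$ modulus of continuity of the kernel. For smooth kernels the distance is at most $C\Delta^2\sqrt T$. We prove a matching lower bound for all INAR(∞) sequences started from an empty past, and for stationary ones under a bounded-memory assumption. We also show that Kirchner's own scheme has error exactly of order $\min(1,\Delta T)$ when the kernel is smooth and does not vanish at $0+$.

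## 1. Setting and results

### 1.1 Setting

Fix $\eta>0$ and a measurable $h:\mathbb R\to[0,\infty)$ with $h=0$ on $(-\infty,0]$ and $K=\int h<1$. The Hawkes process $N$ has intensity $\eta+\int_{s<t}h(t-s)N(ds)$. Put
$$
\mu=\frac{\eta}{1-K},\qquad H(t)=\int_0^th,\qquad \omega(\Delta)=\sup_{|u|\le\Delta}\int_{\mathbb R}|h(t+u)-h(t)|\,dt .
$$
For $\Delta\in(0,1]$ let $I_n=((n-1)\Delta,n\Delta]$ and $Y_n=N(I_n)$. Throughout, $T=M\Delta$ with $M\in\mathbb N$.

An *INAR(∞) sequence* with laws $(Q_k)_{k\ge0}$ on $\mathbb N_0$ satisfies
$$
X_n=\xi^{(n,0)}+\sum_{k\ge1}\sum_{i=1}^{X_{n-k}}\xi_i^{(n,k)} .
$$
The variables with superscript $(n,k)$ have law $Q_k$, and are independent of each other and of $(X_m)_{m<n}$. Kirchner [8] uses Poisson laws and notes that his construction allows other choices. Let $a_k$ be the mean of $Q_k$ and $\kappa=\sum_{k\ge1}a_k$.

Both processes have an *empty-start* version, with no points at times $\le0$. Sending the starting time to $-\infty$ gives the *stationary* version as an increasing limit; for $X$ this requires $a_0<\infty$ and $\kappa<1$. With $d_{TV}$ denoting half the $\ell^1$ distance between laws, define:

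- $d_T=d_{TV}\big((Y_n)_{n=1}^M,(X_n)_{n=1}^M\big)$ for the stationary versions;
- $d_T^0$, the same quantity for the empty-start versions;
- $D_T=\sup_{L\ge0}d_{TV}\big((Y_n)_{n=L+1}^{L+M},(X_n)_{n=L+1}^{L+M}\big)$ for the empty-start versions.

Taking $L=0$ and $L\to\infty$ shows that $d_T^0\le D_T$ and $d_T\le D_T$.

A bound on $d_T$ gives a coupling in which, with probability $1-d_T$, the point process $\sum_nX_n\delta_{n\Delta}$ on $(0,T]$ is obtained by moving each point of $N$ to the right end of its bin. So if $d_T\to0$ for bounded $T$, weak convergence follows.

### 1.2 Previous results

Kirchner's main theorem [8] is weak convergence, without a rate, of the stationary scheme
$$
Q_0=\mathrm{Poi}(\eta\Delta),\qquad Q_k=\mathrm{Poi}(\Delta h(k\Delta)),\tag{P}
$$
for piecewise continuous $h$. Huang and Khabou [6] proved weak convergence for nonlinear models with Erlang kernels. Abi Jaber, Attal and Sotnikov [1] proved weak convergence of a different grid scheme.

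To my knowledge, the best quantitative results on the law of the process are those of Coutin and Khabou [2]. They treat the Poisson scheme with empty start, in the more general nonlinear and marked setting. They bound the mean difference of two coupled intensities by the *first* power of an $L^1$ modulus of continuity of $h$, plus the $L^1$ error of sampling $h$. Integrating their estimate gives $d_T^0=O(\Delta T)$ for kernels of bounded variation.

Koyama [10] and Uda and Koyama [13] average the kernel over bins and retain the excitation within a bin. This gives higher-order approximations of means, covariances and spectra. Their model specifies only two conditional moments, so it does not define a law. Our scheme (Av) uses the same two ideas.

### 1.3 New results

For an integrable $\ell\ge0$ on $(0,\Delta]$, let $F(\ell)$ be the law of the number of points in $(0,\Delta]$ of the empty-start Hawkes process with kernel $h$ and immigration rate $\ell(\cdot)$. It is compound Poisson, and $F(\ell+\ell')=F(\ell)*F(\ell')$. The *averaged scheme* is
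$$
Q_0=F(\eta),\qquad Q_k=F(\varphi_k),\qquad \varphi_k(u)=\frac1\Delta\int_0^\Delta h(k\Delta+u-v)\,dv .\tag{Av}
$$

**Theorem 1 (every kernel).** *For all $h,\Delta,T$ as above, the scheme* (Av) *has $\kappa\le K$, and*
$$
D_T\le \frac{2\mu}{1-K}\Big(4+\mu+\frac1{(1-K)^2}\Big)\,T\,\omega(\Delta)^2 .
$$

Since $\omega(\Delta)\to0$ for every integrable $h$, this gives convergence in total variation with no regularity assumption. The bound is $O(T\Delta^2)$ for kernels of bounded variation. It is $O(T\Delta^{2\alpha})$ for the singular kernels $ct^{\alpha-1}e^{-t}$, $0<\alpha<1$.

The remaining results use the following assumption.

**(R)** $h$ is locally Lipschitz on $(0,\infty)$, and $h+|h'|\le g$ almost everywhere there, for a bounded nonincreasing $g$ on $[0,\infty)$ with $\int_0^\infty(1+\sqrt t)g(t)\,dt<\infty$.

A jump $h_+=h(0+)>0$ is allowed. Exponential and Erlang kernels satisfy (R), as does $c(1+t)^{-1-\alpha}$ for $\alpha>1/2$. Below, the constants $c,C>0$ and the meaning of "small $\Delta$" depend only on $\eta,h,g$, and on $A_*$ in Theorem 3(b).

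**Theorem 2 (long windows).** *Under* (R)*, the scheme* (Av) *satisfies $D_T\le C\Delta^2\sqrt T$.*

**Theorem 3 (optimality).** *Assume* (R)*, $h\in C^1(0,\infty)$ and $h\not\equiv0$. There is $T_0$ such that the following hold for small $\Delta$ and all $T\ge T_0$.*

*(a) Every INAR(∞) sequence, with arbitrary laws $Q_k$, has $d_T^0\ge c\min(1,\Delta^2\sqrt T)$.*

*(b) Suppose $h=0$ on $[A_*,\infty)$. Then every stationary INAR sequence with $Q_k=\delta_0$ for $k\Delta>A_*$ has $d_T\ge c\min(1,\Delta^2\sqrt T)$.*

The class in (b) contains (Av) once $A_*$ is increased by $1$. So in both settings **the smallest possible error is of exact order $\min(1,\Delta^2\sqrt T)$**.

The last theorem treats Kirchner's scheme and a closed-form correction of it. Define the negative binomial law
$$
\mathrm{NB}(x)(k)=\frac{e^{-x\Delta}}{k!}\Big(\frac{1-e^{-h_+\Delta}}{h_+}\Big)^k\prod_{j=0}^{k-1}(x+jh_+),
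$$
read as $\mathrm{Poi}(x\Delta)$ if $h_+=0$. It counts the births during time $\Delta$ in a pure birth process with rates $x+jh_+$, $j\ge0$. The corresponding scheme is
$$
Q_0=\mathrm{NB}(\eta),\qquad Q_k=\mathrm{NB}(h(k\Delta)).\tag{NB}
$$

**Theorem 4.** *Assume* (R) *and let $\Delta$ be small.*

*(a) The scheme* (P) *has $D_T\le C\Delta T$. If $h_+>0$, it also has $d_T\ge c\min(1,\Delta T)$.*

*(b) If $h_+>0$, then $d_T^0\ge c\min(1,\Delta T)$ for every sequence $(X_n)_{n\ge1}$ in which each $X_n$ is conditionally Poisson given $X_1,\dots,X_{n-1}$.*

*(c) If $h'$ is locally Lipschitz on $(0,\infty)$ with $|h''|\le g$, then* (NB) *has $D_T\le C\min(\Delta^2T,\Delta^{3/2}\sqrt T)$. When $h_+=0$ this is a bound for* (P) *itself.*

For an exponential kernel, for example, the error of Kirchner's scheme tends to zero exactly when $T=o(\Delta^{-1})$. The error of (NB) tends to zero for $T=o(\Delta^{-3})$, and that of (Av) for $T=o(\Delta^{-4})$.

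All results concern linear univariate processes, as in [8]. I do not know whether the memory restrictions in Theorem 3(b) can be removed.

## 2. Standard facts

**Clusters** [5]. The process $N$ is a branching process. Immigrants arrive at Poisson rate $\eta$, and a point at $s$ has a Poisson process of children with intensity $h(\cdot-s)$. The empty-start version is contained in the stationary one, which has mean density $\mu$.

Counts in a bounded interval $J$ have all moments. Indeed, the $p$-th cumulant is at most $\eta|J|$ times the $p$-th moment of the size of a Poisson$(K)$ Galton–Watson tree.

**Covariance** ([4]; see also [3]). Let $\psi=\sum_{j\ge1}h^{*j}$ and $\Psi f(s)=f(s)+\int\psi(t-s)f(t)\,dt$. Write $N(f)=\int f\,dN$. For stationary $N$ and $f_1,f_2\in L^1\cap L^2$, Hawkes's formula for the spectrum reads
$$
\operatorname{Cov}(N(f_1),N(f_2))=\mu\int\Psi f_1\,\Psi f_2 .\tag{1}
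$$
The right side is at most $\mu(1-K)^{-2}\|f_1\|_\infty\|f_2\|_1$.

**Likelihood** [3, §7.2]. With empty start and immigration rate $\ell(\cdot)$, the density of having exactly the points $t_1<\dots<t_k$ in $(0,\tau]$ is
$$
\prod_{j=1}^k\Big(\ell(t_j)+\sum_{i<j}h(t_j-t_i)\Big)\exp\Big(-\int_0^\tau\ell-\sum_{j=1}^kH(\tau-t_j)\Big).\tag{2}
$$

From now on $N$ has empty start unless stated otherwise.

## 3. Proof of Theorem 1

We replace one bin at a time, as in Lindeberg's method, and estimate in a convolution algebra, as in Le Cam [12]. Write $\omega=\omega(\Delta)$. Integrating $|h(t+\Delta)-h(t)|$ over $(-\Delta,0]$ shows that $H(\Delta)\le\omega$.

**Step 1: a continuous-time form of (Av).** Let $\bar h_m(t)=\Delta^{-1}\int_{I_m}h(t-s)\,ds$. For $s\in I_m$ put
$$
\tilde h(s,t)=\begin{cases}h(t-s),&t\le m\Delta,\\ \bar h_m(t),&t>m\Delta.\end{cases}
$$
Consider the branching process with immigration rate $\eta$ on $(0,\infty)$ in which a point at $s$ has children with intensity $\tilde h(s,\cdot)$. Let $X_n$ be its bin counts.

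Given the past, the immigrants in $I_n$ and the children in $I_n$ of earlier bins form a Poisson process. Its intensity at $(n-1)\Delta+u$ is $\eta+\sum_kX_{n-k}\varphi_k(u)$. Within $I_n$ these points reproduce with kernel $h$. By additivity of $F$, the sequence $X$ is the scheme (Av).

For every $t$ we have $\int_{\mathbb R}\tilde h(s,t)\,ds=K$. Hence, if generation $0$ has mean density at most $1$, generation $j$ has mean density at most $K^j$. In particular $\mathbb EX_n$ increases to a limit $x\le\mu\Delta$. Since $x=a_0+\kappa x$ and $a_0\ge\eta\Delta$, we get $\kappa\le K$.

**Step 2: weights.** Fix a window $W=\{L+1,\dots,L+M\}$. We work in the commutative Banach algebra $\ell^1(\mathbb N_0^W)$ under convolution, with unit $\mathbf 1=\delta_0$.

For $t>0$, let $\Gamma_t$ be the law of the vector of window counts of a $\tilde h$-cluster rooted at $t$, root included. Let $r(t)$ be the probability that this vector is nonzero. Then $\|\Gamma_t-\mathbf 1\|=2r(t)$, and Step 1 gives $\int_0^\infty r\le T/(1-K)$.

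For $s\in I_m$ define
$$
\Theta_s=\int_{m\Delta}^\infty\big(h(t-s)-\bar h_m(t)\big)(\Gamma_t-\mathbf 1)\,dt,\qquad
\rho(s)=\int_0^\infty|h(t-s)-\bar h_m(t)|\,r(t)\,dt,
$$
and let $\rho_m=\int_{I_m}\rho$. Then
$$
\int_{I_m}\Theta_s\,ds=0,\qquad\|\Theta_s\|\le2\rho(s)\le2\omega,\qquad\sum_m\rho_m\le\frac{2\omega T}{1-K}.\tag{3}
$$
The last bound holds because, for every $t$,
$$
\sum_m\int_{I_m}|h(t-s)-\bar h_m(t)|\,ds\le\frac1\Delta\iint_{|s-s'|\le\Delta}|h(t-s)-h(t-s')|\,ds\,ds'\le2\omega .
$$

**Step 3: replacing one bin.** Let $\Pi_m$ be the law of the window counts when points in bins $1,\dots,m$ reproduce with $h$ and later points reproduce with $\tilde h$. Then $\Pi_0$ is the law for $X$, and $\Pi_{L+M}$ is the law for $Y$.

Fix $m\ge1$. The processes defining $\Pi_{m-1}$ and $\Pi_m$ can both be taken equal to $N$ on $(0,m\Delta]$. Let $\mathcal G$ be the history up to $(m-1)\Delta$, and put
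$$
b(t)=\eta+\int_{(0,(m-1)\Delta]}h(t-s)N(ds).
$$

Consider the points after $m\Delta$ that are immigrants or have a parent in $(0,m\Delta]$. Given the history up to $m\Delta$, they form a Poisson process, and each starts a $\tilde h$-cluster. The intensity is $b+Y_m\bar h_m$ for $\Pi_{m-1}$, and $b+\sum_{s\in N\cap I_m}h(\cdot-s)$ for $\Pi_m$.

A Poisson process of roots with intensity $f$ contributes window counts with law $\exp\int f(t)(\Gamma_t-\mathbf 1)\,dt$. Therefore
$$
\Pi_{m-1}=\mathbb E[B_{Y_m}],\qquad \Pi_m=\mathbb E[B_{Y_m}e^{\Theta}],\qquad\Theta=\sum_{s\in N\cap I_m}\Theta_s .
$$
Here $B_k$ is the conditional law of the window counts in the process defining $\Pi_{m-1}$, given $\mathcal G$ and $Y_m=k$. It does not depend on the positions of the points in $I_m$.

For $0\le\theta\le1$, the element $B_{Y_m}e^{\theta\Theta}$ is a probability measure, since it corresponds to a convex combination of the two intensities. Taylor's formula, (3) and (1) give
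$$
\big\|\Pi_m-\Pi_{m-1}-\mathbb E[B_{Y_m}\Theta]\big\|\le\tfrac12\mathbb E\|\Theta\|^2\le2\omega\,\mathbb E\big[Y_mN(\rho1_{I_m})\big]\le2\mu\omega\Big(\mu\Delta+\frac1{(1-K)^2}\Big)\rho_m .\tag{4}
$$

**Step 4: the linear term.** Call a point of $N\cap I_m$ a *founder* if it has no parent in $I_m$. The other points of $N\cap I_m$ have mean density at most $\mu H(\Delta)\le\mu\omega$. Their contribution to $\mathbb E[B_{Y_m}\Theta]$ therefore has norm at most $2\mu\omega\rho_m$.

Given $\mathcal G$, the founders form a Poisson process of intensity $b$, independently marked by their clusters within $I_m$. By the Mecke formula [11, Theorem 4.1], their contribution is
$$
\mathbb E\int_{I_m}b(s)\,B_{Y_m+J_s}\,\Theta_s\,ds,
$$
where $J_s$ is the size of an independent within-bin cluster rooted at $s$.

We have $\mathbb P(J_s\ne1)\le\omega$ and $\mathbb Eb(s)\le\mu$. So replacing $J_s$ by $1$ changes this expression by at most $4\mu\omega\rho_m$ in norm.

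The factor $B_{Y_m+1}$ does not depend on $s$. By the first identity in (3), we may now subtract from $b(s)$ its average $\bar b$ over $I_m$. Since $\mathbb E|b(s)-\bar b|\le\mu\omega$, what remains has norm at most $2\mu\omega\rho_m$.

Thus $\|\mathbb E[B_{Y_m}\Theta]\|\le8\mu\omega\rho_m$. Together with (4),
$$
\tfrac12\|\Pi_m-\Pi_{m-1}\|\le\mu\omega\big(4+\mu+(1-K)^{-2}\big)\rho_m .
$$
Summing over $m$ and using (3) proves the theorem. ∎

## 4. From one-step errors to windows

Let $p_n$ be the conditional law of $Y_n$ given $Y_{<n}=(Y_1,\dots,Y_{n-1})$. For an INAR sequence, let $q_n$ be its transition law evaluated at the past $Y_{<n}$.

For laws $p,q$ on $\mathbb N_0$, let $W_1(p,q)$ be the Wasserstein distance, so that $W_1(p,q)\le\sum_kk|p(k)-q(k)|$. Put
$$
\chi(p,q)=\sum_k\frac{(p(k)-q(k))^2}{p(k)+q(k)}.
$$

The second part of the next lemma is a variant of the Hellinger-process bounds of Kabanov, Liptser and Shiryaev [7]. It also accounts for the errors made before the window.

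**Lemma 5.** *Suppose $\kappa<1$ and $\mathbb EW_1(p_n,q_n)\le\Delta e_1$ for all $n$. Then $D_T\le e_1T/(1-\kappa)$. If also $\mathbb E\chi(p_n,q_n)\le\Delta e_2^2$ for all $n$, then*
$$
D_T\le\Big(\frac{e_1}{(1-\kappa)^2}\sum_{k\ge1}a_k\sqrt{k\Delta}+11e_2\Big)\sqrt T .
$$

*Proof.* Fix the window $W$ and a function $f$ of the window counts with values in $[0,1]$. Let $V_n(y_1,\dots,y_n)$ be the expectation of $f$ for the INAR sequence continued from $y_1,\dots,y_n$. Put
$$
v_n(k)=V_n(Y_{<n},k)-V_{n-1}(Y_{<n}).
$$
Then $\sum_kq_n(k)v_n(k)=0$, and telescoping gives
$$
\mathbb Ef(Y)-\mathbb Ef(X)=\sum_{n=1}^{L+M}\mathbb Eb_n,\qquad b_n=\sum_k(p_n(k)-q_n(k))v_n(k).
$$

Let $\beta=\sum_{r\ge0}a^{*r}$, where $a=(a_k)_{k\ge1}$. An extra individual at time $n$ adds an independent family whose mean size at time $n+j$ is $\beta_j$. So $v_n$ is Lipschitz with constant $\sum_{j:\,n+j\in W}\beta_j$, and
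$$
\mathbb E|b_n|\le\Delta e_1\sum_{j:\,n+j\in W}\beta_j .
$$
Summing over all $n$ proves the first claim. Summing only over $n\le L$ gives at most
$$
\Delta e_1\sum_j\beta_j\min(j,M)\le e_1\sqrt T\sum_j\beta_j\sqrt{j\Delta}\le\frac{e_1\sqrt T}{(1-\kappa)^2}\sum_ka_k\sqrt{k\Delta},
$$
by subadditivity of the square root.

For the remaining terms put
$$
B=\sum_{n\in W}\mathbb E|b_n|,\qquad E=\sum_{n\in W}\mathbb E\chi(p_n,q_n)\le Te_2^2 .
$$
We may assume $E\le1$, since otherwise the claim is trivial. Telescoping $V_n^2$ along $Y$ gives $\sum_{n\in W}\mathbb Ev_n(Y_n)^2\le1+2B$.

For nonnegative numbers, $p+q\le4p+4(p-q)^2/(p+q)$; consider the cases $q\le3p$ and $q>3p$. Since $|v_n|\le1$, Cauchy–Schwarz gives
$$
B^2\le E\sum_{n\in W}\mathbb E\sum_k(p_n(k)+q_n(k))v_n(k)^2\le4E(1+2B+E)\le8E(1+B).
$$
Hence $B\le8E+\sqrt{8E}\le11\sqrt E$. ∎

## 5. Proof of Theorem 2

Assume (R) from now on. Replace $g(t)$ by $\sup_{u\ge0}e^{-u}g((t-u)^+)$, which is at most $g(t/2)+g(0)e^{-t/2}$. This preserves (R) and ensures
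$$
g(s)\le e^{|t-s|}g(t)\qquad(s,t\ge0).
$$

Define the following functions of $Y_{<n}$:
$$
S_n=\sum_{m<n}g((n-m)\Delta)Y_m,\qquad R_n=\sum_{m,m'<n}g((n-m)\Delta)\,g(|m-m'|\Delta)\,Y_mY_{m'},
$$
and $Z_n=1+S_n+R_n$. Grouping points into unit intervals and applying Minkowski's inequality gives
$$
\|R_n\|_p\le C_p\sum_{i,j\ge0}g(i)g(|i-j|)<\infty,
$$
and similarly for $S_n$. So **every moment of $Z_n$ is bounded uniformly in $n$ and $\Delta$**.

With $\tau=(n-1)\Delta$ and $u\in(0,\Delta]$, put
$$
\ell_n(u)=\eta+\int_{(0,\tau]}h(\tau+u-s)N(ds),\qquad\bar\ell_n(u)=\eta+\sum_{m<n}Y_m\varphi_{n-m}(u).
$$
Then $p_n=\mathbb E[F(\ell_n)\mid Y_{<n}]$, and the scheme (Av) has $q_n=F(\bar\ell_n)$. Both $\ell_n$ and $\bar\ell_n$ take values in $[\eta,\eta+CS_n]$, and
$$
|\ell_n-\bar\ell_n|\le C\Delta S_n.\tag{5}
$$

Both $p_n$ and $q_n$ are stochastically dominated by the number of births during time $\Delta$ in a pure birth process with rates $CZ_n+jg(0)$. This negative binomial variable has $r$-th factorial moment at most $C_r(\Delta Z_n)^r$. Hence
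$$
\sum_{k\ge r}k^j\big(p_n(k)+q_n(k)\big)\le C_j\Delta^rZ_n^j\qquad(1\le r\le j).\tag{6}
$$

The key estimate is that conditioning on the counts gains a factor $\Delta$ over (5).

**Lemma 6.** *For all $u\in(0,\Delta]$, $\ \big|\mathbb E[\ell_n(u)-\bar\ell_n(u)\mid Y_{<n}]\big|\le C\Delta^2R_n$.*

*Proof.* Condition on $Y_{<n}$ and label the points in each bin in uniformly random order. By (2), their joint density on the corresponding product of bins is proportional to
$$
\prod_j\Big(\eta+\sum_{l\ne j}h(s_j-s_l)\Big)e^{-H(\tau-s_j)} .
$$
Fix all positions except one, $s_i\in I_m$. The fixed positions are almost surely distinct.

The density is continuous in $s_i$, even though $h$ may jump at $0$. Indeed, as $s_i\to s_j$ from either side, the product of the $i$-th and $j$-th bracketed factors tends to $y(y+h_+)$, where $y=\eta+\sum_{l\ne i,j}h(s_j-s_l)$.

Away from these crossings, the logarithmic derivative in $s_i$ is bounded in absolute value by
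$$
g(0)+\eta^{-1}\sum_{j\ne i}g(|s_i-s_j|)\le Cw_m,\qquad w_m=\sum_{m'<n}g(|m-m'|\Delta)Y_{m'} .
$$
Here we used $w_m\ge g(0)$, which holds because $Y_m\ge1$. So the conditional density of $s_i$ is at least $\Delta^{-1}e^{-C\Delta w_m}$ on $I_m$. Its total variation distance from the uniform law is therefore at most $C\Delta w_m$.

On $I_m$, the function $s\mapsto h(\tau+u-s)$ has average $\varphi_{n-m}(u)$ and oscillation at most $C\Delta g((n-m)\Delta)$. Thus the point $s_i$ contributes a bias of at most $C\Delta^2g((n-m)\Delta)w_m$. Summing over all points proves the lemma. ∎

**Lemma 7.** *For the scheme* (Av) *and all $k\ge0$,*
$$
|p_n(k)-q_n(k)|\le C\Delta^2Z_n^2(k^2+\Delta)\big(p_n(k)+q_n(k)\big).\tag{7}
$$

*Proof.* Let $f_\ell$ be the density (2) with $\tau=\Delta$, evaluated at fixed $t_1<\dots<t_k$. Then
$$
\frac{f_{\ell_n}}{f_{\bar\ell_n}}=e^{-y}\prod_{j=1}^k(1+z_j),\qquad y=\int_0^\Delta(\ell_n-\bar\ell_n),\qquad z_j=\frac{\ell_n(t_j)-\bar\ell_n(t_j)}{\bar\ell_n(t_j)+\sum_{i<j}h(t_j-t_i)} .
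$$
By (5), $|y|+\sum_j|z_j|\le z:=C\Delta Z_n(k+\Delta)$, and $z$ is a function of $Y_{<n}$. If $z>1$, then (7) follows from $|p-q|\le z^2(p+q)$.

If $z\le1$, the ratio differs from $1-y+\sum_jz_j$ by at most $e^z-1-z\le z^2$. The denominators of the $z_j$ are functions of $Y_{<n}$ and are at least $\eta$. So Lemma 6 gives
$$
\Big|\mathbb E\Big[-y+\sum_jz_j\,\Big|\,Y_{<n}\Big]\Big|\le C\Delta^2Z_n(k+\Delta).
$$
Multiplying by $f_{\bar\ell_n}$ and integrating over $t_1<\dots<t_k$ gives (7). ∎

By (6) and (7),
$$
W_1(p_n,q_n)\le C\Delta^3Z_n^5,\qquad\chi(p_n,q_n)\le C\Delta^5Z_n^8 .
$$
Also $\kappa\le K$ and $a_k\le(1-K)^{-1}\int_0^\Delta\varphi_k\le C\Delta g(k\Delta)$, so $\sum_ka_k\sqrt{k\Delta}\le C$. Lemma 5 with $e_1=e_2=C\Delta^2$ proves Theorem 2. ∎

## 6. Proof of Theorem 3

Every INAR sequence satisfies an exact identity between the probabilities of patterns with at most three points. We show that the Hawkes counts violate it at relative order $\Delta^2$. We then accumulate this discrepancy over many blocks.

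**Lemma 8.** *For every $\sigma>0$, $\ \inf_{n,\Delta}\mathbb P(S_n\le\sigma)>0$.*

*Proof.* The variable $S_n$ is stochastically dominated by $C\int_{s\le0}g(-s)N(ds)$ with $N$ stationary. By Markov's inequality, for large $A$ the part of this quantity coming from $s\le-A$ is at most $\sigma$ with positive probability. Given the history up to $-A$, the probability of no points in $(-A,0]$ is almost surely positive. ∎

Choose $u>0$ with $h'(u)\ne0$. There is $v>0$ with $h'(u+v)\ne h'(v)$: otherwise $h'$ would be periodic and tend to $0$, and so would vanish. By continuity, there are $T_1$ and nondegenerate compact intervals $J_1<J_2<J_3$ in $(0,T_1)$ such that
$$
\big|h'(t_2-t_1)\big(h'(t_3-t_1)-h'(t_3-t_2)\big)\big|\ge c\qquad(t_a\in J_a).\tag{8}
$$
A *block* consists of $M_1=\lceil T_1/\Delta\rceil$ consecutive bins.

**Lemma 9.** *There are $\sigma,c_1>0$ such that the following holds for small $\Delta$. Let $P$ be the conditional law of $(Y_n,\dots,Y_{n+M_1-1})$ given a value of $Y_{<n}$ with $S_n\le\sigma$. Let $Q$ be the law of a block of any INAR sequence continued from any finite deterministic past. Then $d_{TV}(P,Q)\ge c_1\Delta^2$.*

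*Proof.* Shift time so that the block is $(0,\tau]$, with $\tau=M_1\Delta$. For a set $A$ of bins, write $P(A)$ and $Q(A)$ for the probabilities that the counts are $1$ on $A$ and $0$ on the rest of the block.

Take three bins contained in $J_1,J_2,J_3$ respectively, and label them $1,2,3$. Define
$$
\Phi(Q)=\frac{Q(123)}{Q(12)}-\frac{Q(13)}{Q(1)}-\frac{Q(23)}{Q(2)}+\frac{Q(3)}{Q(\emptyset)} .
$$

*The INAR identity.* Suppose first that $Q_k(0)>0$ for all $k$, and put $r_k=Q_k(1)/Q_k(0)$. For a sum of independent $\mathbb N_0$-valued variables, the ratio of the masses at $1$ and $0$ is the sum of the individual ratios. So if every bin of $A$ precedes bin $j$,
$$
\frac{Q(A\cup\{j\})}{Q(A)}=\Big(b_j+\sum_{i\in A}r_{j-i}\Big)\prod_{k=1}^{M_1-j}Q_k(0),
$$
where $b_j$ depends on the given past but not on $A$. This is affine in the indicator of $A$. Hence $\Phi(Q)=0$ whenever its denominators are positive. For general laws the same conclusion follows by mixing each $Q_k$ with a small mass at $0$ and passing to the limit.

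*The Hawkes defect.* Let $\ell(t)$ be $\eta$ plus the excitation at $t$ from the points before the block. It is random through their positions within their bins.

Let $\bar{\mathbb E}$ refer to independent $\ell,t_1,t_2,t_3$ with the following laws. The conditional law of $\ell$ is reweighted by $e^{-\int_0^\tau\ell}$. The time $t_a$ has density $e^{-H(\tau-t)}/w_a$ on bin $a$, where the normalising constant satisfies $\Delta/e\le w_a\le\Delta$.

Put $\ell_a=\ell(t_a)$ and $h_{ab}=h(t_a-t_b)$. By (2), for $A\subset\{1,2,3\}$,
$$
P(A)=P(\emptyset)\Big(\prod_{a\in A}w_a\Big)\,\bar{\mathbb E}\prod_{a\in A}\Big(\ell_a+\sum_{b\in A,\,b<a}h_{ab}\Big).
$$
In particular $c\Delta^{|A|}\le P(A)\le C\Delta^{|A|}$, uniformly in $\sigma\le1$. Substituting into $\Phi$, the terms involving only means cancel, and
$$
\frac{\Phi(P)}{w_3}=\frac{\operatorname{Cov}\big(\ell_1(\ell_2+h_{21}),\,\ell_3+h_{31}+h_{32}\big)}{\bar{\mathbb E}[\ell_1(\ell_2+h_{21})]}-\frac{\operatorname{Cov}(\ell_1,\ell_3+h_{31})}{\bar{\mathbb E}\ell_1}-\frac{\operatorname{Cov}(\ell_2,\ell_3+h_{32})}{\bar{\mathbb E}\ell_2}.
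$$

The three denominators are bounded above and away from $0$. Each $\ell_a-\eta$ lies in $[0,C\sigma]$ and has oscillation at most $C\sigma\Delta$. Each $h_{ab}$ is bounded and has oscillation at most $C\Delta$. So the last two covariances are $O(\sigma\Delta^2)$, and the first equals
$$
\eta\operatorname{Cov}(h_{21},h_{31}+h_{32})+O(\sigma\Delta^2).
$$

The $t_a$ are independent, with variances $(1+O(\Delta))\Delta^2/12$. Expanding around the bin midpoints $t_a^0$ gives, uniformly in the three bins,
$$
\operatorname{Cov}(h_{21},h_{31}+h_{32})=\frac{\Delta^2}{12}h'(t_2^0-t_1^0)\big(h'(t_3^0-t_1^0)-h'(t_3^0-t_2^0)\big)+o(\Delta^2).
$$
By (8), we can fix $\sigma$ so small that $|\Phi(P)|\ge c\Delta^3$ for all small $\Delta$.

*Conclusion.* Each ratio in $\Phi(P)$ is $O(\Delta)$. Since $\Phi(Q)=0$ unless one of its denominators vanishes, it follows that
$$
\sum_{A\subset\{1,2,3\}}\frac{|Q(A)-P(A)|}{P(A)}\ge c\Delta^2 .
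$$
Average this inequality over all choices of the three bins. Each $J_a$ contains at least $c/\Delta$ bins, so a given pattern $A$ receives weight at most $C\Delta^{|A|}\le C'P(A)$. The average is therefore at most $C\,d_{TV}(P,Q)$. ∎

**Proof of Theorem 3(a).** The following accumulation argument is an adapted analogue of Kontorovich's inequality for product measures [9].

Let $\mathbf P$ and $\mathbf Q$ be the laws of the two count sequences, and put $\varepsilon=c_1\Delta^2$. Use the first $n$ blocks, where $n=\min(\lfloor M/M_1\rfloor,\lfloor\varepsilon^{-2}\rfloor)$. For $T\ge T_0:=T_1+1$ we have $n\ge c\min(T,\varepsilon^{-2})$.

Let $G_m$ be the event that $S_j\le\sigma$ at the first bin $j$ of block $m$. By Lemma 8, $\mathbf P(G_m)\ge c_0>0$. On $G_m$, Lemma 9 gives a set $E_m$ of outcomes of block $m$, depending on the past counts, such that
$$
\varepsilon_m:=\mathbf P(E_m\mid\text{past})-\mathbf Q(E_m\mid\text{past})\ge\varepsilon .
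$$

After observing block $m$, use fresh randomness to draw a sign $\zeta_m\in\{\pm1\}$. On $G_m$ its mean is
$$
\frac{\varepsilon}{\varepsilon_m}\big(1_{E_m}-\mathbf Q(E_m\mid\text{past})\big),
$$
and off $G_m$ its mean is $0$. Under $\mathbf Q$ the signs are independent and symmetric. Under $\mathbf P$, the conditional mean of $\zeta_m$ given everything before block $m$ is $\varepsilon1_{G_m}$.

Let $U_m=\zeta_1+\dots+\zeta_m$. For $m\le n$ we have $\mathbb E_{\mathbf P}U_m^2\le2m+2m^2\varepsilon^2\le4n$. With $\theta=\sqrt{c_0/(4n)}$, this gives
$$
\mathbb E_{\mathbf P}[1_{G_m}\cos\theta U_{m-1}]\ge c_0-2n\theta^2=c_0/2 .
$$
The addition formula for the sine gives
$$
\mathbb E_{\mathbf P}\sin\theta U_m=\cos\theta\;\mathbb E_{\mathbf P}\sin\theta U_{m-1}+\varepsilon\sin\theta\;\mathbb E_{\mathbf P}[1_{G_m}\cos\theta U_{m-1}].
$$
Since $\cos^n\theta\ge7/8$ and $\sin\theta\ge\theta/2$, we obtain $\mathbb E_{\mathbf P}\sin\theta U_n\ge c\varepsilon\sqrt n$. On the other hand, $\mathbb E_{\mathbf Q}\sin\theta U_n=0$. Randomisation does not increase total variation, so $2d_T^0\ge c\varepsilon\sqrt n$, which proves (a).

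**Proof of Theorem 3(b).** Start the blocks after the first $\lceil A_*/\Delta\rceil$ bins, and increase $T_0$ accordingly. Let $G_m$ be the event that the $\lceil A_*/\Delta\rceil$ bins before block $m$ are empty. For the stationary Hawkes process, its probability is at least $\mathbb P(N((0,A_*+1])=0)>0$.

On $G_m$, the conditional laws of block $m$ under both models are their empty-start laws. So Lemma 9 applies, and the rest of the argument is unchanged. ∎

## 7. Proof of Theorem 4

Put $x_n=\eta+\sum_{m<n}h((n-m)\Delta)Y_m$. The transition laws of (P) and (NB) at the past $Y_{<n}$ are $\mathrm{Poi}(\Delta x_n)$ and $q_n'=\mathrm{NB}(x_n)$. For both schemes, $\kappa\to K$ as $\Delta\to0$ and $a_k\le C\Delta g(k\Delta)$. The bound (6) also holds with $q_n'$ in place of $q_n$.

The probability $q_n'(k)$ is the integral of (2) with $\tau=\Delta$, $\ell\equiv x_n$ and $h\equiv h_+$ on $(0,\Delta]$. Compare this integrand with the one for $F(\ell_n)(k)$. Each of the $k$ factors is at least $\eta$ and changes by at most $C\Delta(S_n+k)$. The exponent changes by at most $C\Delta^2(S_n+k)$. Hence
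$$
\frac{|p_n(k)-q_n'(k)|}{p_n(k)+q_n'(k)}\le\Big|\log\frac{p_n(k)}{q'_n(k)}\Big|\le C\Delta(1+S_n)(k^2+\Delta).\tag{9}
$$

**Part (c).** By (9) and (6) with $r=2$,
$$
\sum_{k\ge2}k|p_n(k)-q_n'(k)|\le C\Delta^3Z_n^4 .
$$
Taylor's formula gives
$$
\int_0^\Delta\varphi_k=\Delta h(k\Delta)+O(\Delta^3g(k\Delta)),
$$
since the linear term in $u-v$ integrates to zero. So the masses at $0$ of $F(\bar\ell_n)$ and $q_n'$ differ by at most $C\Delta^3S_n$. With (7), this gives $|p_n(0)-q'_n(0)|\le C\Delta^3Z_n^2$.

The difference at $k=1$ is bounded by the sum of all the other differences. Thus $W_1(p_n,q_n')\le C\Delta^3Z_n^4$.

To bound $\chi$, combine (9) with these estimates for $k=0,1$, and with (6) for $k\ge2$. This gives $\chi(p_n,q_n')\le C\Delta^4Z_n^6$. Both parts of Lemma 5, with $e_1=C\Delta^2$ and $e_2=C\Delta^{3/2}$, now prove (c).

**Part (a), upper bound.** By (9) and (6), $W_1(p_n,q_n')\le C\Delta^2Z_n^4$. The law $\mathrm{NB}(x_n)$ stochastically dominates $\mathrm{Poi}(\Delta x_n)$. Their $W_1$ distance is therefore the difference of their means, which is at most $C\Delta^2Z_n$. Apply Lemma 5 with $e_1=C\Delta$.

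**Part (a), lower bound.** Here both processes are stationary. We compare the probabilities that some bin in the window contains at least two points.

Let $\lambda=\eta+\int_{s<0}h(-s)N(ds)$. By (1), $v:=\mathbb E\lambda^2=\mu^2+\mu\int\psi^2$. Let $\mathcal F_0$ be the history of $N$ up to time $0$. By (2) and dominated convergence,
$$
\Delta^{-2}\,\mathbb P(Y_1=2\mid\mathcal F_0)\to\tfrac12\lambda(\lambda+h_+)\quad\text{a.s.}
$$
The limit has mean $v/2+4\gamma$, where $\gamma=\mu h_+/8>0$. So there is a constant $\Lambda$ such that, for small $\Delta$,
$$
\mathbb E\min\big(\Delta^{-2}\mathbb P(Y_1=2\mid\mathcal F_0),\Lambda\big)\ge v/2+3\gamma .
$$

Let $\pi=\mathbb P(\max_{1\le n\le M}Y_n\ge2)$. Decomposing according to the first bin with at least two points gives
$$
\pi\ge M\Delta^2(v/2+3\gamma-\Lambda\pi).
$$
Hence $\pi\ge\Delta T(v/2+2\gamma)$ whenever $\Delta T\le c_2$, for a small constant $c_2$.

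For (P), we use the moving-average representation [8, Propositions 1 and 2]:
$$
X_n-\mathbb EX_n=\sum_{j\ge0}\beta_ju_{n-j},\qquad u_n=X_n-\mathbb E[X_n\mid\text{past}],
$$
where $\beta$ is as in Lemma 5 and the $u_n$ are uncorrelated with variance $\mathbb EX_1$. Since $X_1$ is conditionally Poisson,
$$
\mathbb E[X_1(X_1-1)]=\mathbb E\big[\mathbb E[X_1\mid\text{past}]^2\big]=(\mathbb EX_1)^2+\mathbb EX_1\sum_{j\ge1}\beta_j^2 .
$$

Let $\psi_\Delta(t)=\beta_{\lceil t/\Delta\rceil}/\Delta$ for $t>0$. For $r\ge1$, the Riemann sum $a^{*r}_{\lceil t/\Delta\rceil}/\Delta$ tends to $h^{*r}(t)$ and is at most $g(0)\kappa^{r-1}$. So $\psi_\Delta\to\psi$ pointwise and boundedly. Also $\int\psi_\Delta=\kappa/(1-\kappa)\to\int\psi$. By Scheffé's lemma the convergence holds in $L^1$, and hence in $L^2$.

Since $\mathbb EX_1/\Delta\to\mu$, we obtain $\Delta^{-2}\mathbb E[X_1(X_1-1)]\to v$. So, for small $\Delta$,
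$$
\mathbb P\big(\max_{1\le n\le M}X_n\ge2\big)\le\tfrac M2\,\mathbb E[X_1(X_1-1)]\le\Delta T(v/2+\gamma).
$$
Thus $d_T\ge\gamma\Delta T$ when $\Delta T\le c_2$. Monotonicity of $d_T$ in $T$ covers larger $T$.

**Part (b).** On $G_n=\{S_n\le1\}$ we have $\eta\le x_n\le\eta+1$. There, for small $\Delta$, (9) gives $p_n(k)\ge c\Delta^2$ for $k=0,1,2$, and
$$
\frac{2p_n(0)p_n(2)}{p_n(1)^2}=1+\frac{h_+}{x_n}+O(\Delta)\ge1+c .
$$
Every Poisson law $q$ satisfies $2q(0)q(2)=q(1)^2$. So $|q(k)/p_n(k)-1|\ge c$ for some $k\le2$.

Let $q_n$ now denote the conditional law of the competing sequence, and put $\alpha_n=\sum_k\sqrt{p_n(k)q_n(k)}\in(0,1]$. This is a function of the past counts, and we have shown that $1-\alpha_n\ge c\Delta^21_{G_n}$.

Let $\mathbf P,\mathbf Q$ be the two laws on $\mathbb N_0^M$. Summing out the coordinates from last to first shows that
$$
\sum_y\frac{\sqrt{\mathbf P(y)\mathbf Q(y)}}{\prod_n\alpha_n(y)}=1 .
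$$
By Lemma 8, $\mathbf P(G_n)\ge c_0>0$. Therefore
$$
\begin{aligned}
d_T^0\ \ge\ 1-\sum_y\sqrt{\mathbf P\mathbf Q}&=\sum_y\sqrt{\mathbf P\mathbf Q}\,\Big(\prod_n\alpha_n^{-1}-1\Big)\\
&\ge\sum_y\min(\mathbf P,\mathbf Q)\sum_n(1-\alpha_n)\ \ge\ c\Delta^2M\,(c_0-d_T^0).
\end{aligned}
$$
Since $\Delta^2M=\Delta T$, this gives $d_T^0\ge c_0\,c\Delta T/(1+c\Delta T)$, which proves (b). ∎
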